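\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathsf a}
\newcommand{\fb}{\mathsf b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{gct}{The Graded Classification Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title[Beyond the Hazrat Conjecture]{Beyond the Hazrat Conjecture:\\ Relating Graded Morita Equivalence to\\ Groupoid Equivalence for All Countable Graphs}
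\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ and $F$ be arbitrary countable graphs, and $k$ any field. We show that $L_k(E)$ and $L_k(F)$ are graded Morita equivalent if and only if the groupoids of $E$ and $F$ are graded equivalent, and graded isomorphic if and only if these groupoids are graded isomorphic. This extends a theorem of Bilich and Dor-On on finite essential graphs. We then drop the grading. For finite irreducible graphs other than cycles, we characterize Morita equivalence by a condition on bimodules over the path algebras. We deduce that an isomorphism between the Leavitt algebra $L_2$ and its Cuntz splice would disprove the Cartan Determinant Conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The classification problems for Leavitt path algebras ask which features of a graph survive the passage to its algebra. For more than a decade, the graded side of the subject was organized around the \emph{Hazrat Conjecture}, whose history we recall first.

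Let $k$ be a field, and let $E$ and $F$ be finite graphs with no sinks. Hazrat \cite{Haz} proved that graded Morita equivalence of $L_k(E)$ and $L_k(F)$ forces the adjacency matrices to be shift equivalent, and he conjectured the converse. The main theorem of Abrams, Ruiz, and Tomforde \cite{ART} gives graded Morita equivalence from a bimodule form of shift equivalence together with a commutativity condition (Com). They also showed that strong shift equivalence implies (Com). A pointed version appears in \cite{BDHR}. Bilich and Dor-On \cite{BD} recently closed the circle: for finite graphs with neither sinks nor sources, graded Morita equivalence \emph{is} strong shift equivalence. By the examples of Kim and Roush \cite{KR}, the Hazrat Conjecture is therefore false.

This leaves the classification problem open for graphs that have sinks, infinite emitters, or infinitely many vertices. Such a graph is not described by a shift of finite type, but it does have a $\ZZ$-graded groupoid $\cG_E$. Our first main result is that this groupoid is the complete invariant.

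\begin{gct}
Let $k$ be any field, and let $E$ and $F$ be any countable graphs. The following are equivalent.
\begin{quote}
\begin{enumerate}
\item[(GrME)] $L_k(E)$ and $L_k(F)$ are graded Morita equivalent.
\item[(GpdE)] $\cG_E$ and $\cG_F$ are graded equivalent groupoids.
\end{enumerate}
\end{quote}
The following are also equivalent.
\begin{quote}
\begin{enumerate}
\item[(GrI)] $L_k(E)$ and $L_k(F)$ are isomorphic as graded rings.
\item[(GpdI)] $\cG_E$ and $\cG_F$ are isomorphic as graded groupoids.
\end{enumerate}
\end{quote}
\end{gct}

For finite essential graphs, the first equivalence is the theorem of \cite{BD} in the language of groupoids. The reconstruction theorems of \cite{ABHS,CR} recover $\cG_E$ from a graded isomorphism that is \emph{assumed} to preserve the diagonal. The second equivalence removes that assumption. It follows that neither graded classification problem depends on the field, and that a graded ring isomorphism of Leavitt path algebras always yields a gauge-equivariant isomorphism of graph $C^*$-algebras.

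Here is the idea of the proof. Bilich and Dor-On intersect the finite-dimensional subalgebras of $L_k(E)_0\cong L_k(F)_0$ that come from $E$ with those that come from $F$, and they read off integer matrices from these non-semisimple intersections. We take this idea from them. They pass from $E$ to $F$ in finitely many steps, using a bound on the lengths of the images of all the generators. For an infinite graph there is no such bound. We instead use all of the intersections at once. They give Krull--Schmidt categories $\cC_{n,m}$, for $(n,m)\in\ZZ^2$, linked by commuting functors:
$$
\xymatrix{
\cC_{n,m+1}\ar[r]^{\fa} & \cC_{n+1,m+1}\\
\cC_{n,m}\ar[r]_{\fa}\ar[u]^{\fb} & \cC_{n+1,m}.\ar[u]_{\fb}
}
$$
Their indecomposable objects are the vertices of a rank-two graph. Far above any given vertex this graph looks like $E$, and far to its right it looks like $F$. No uniformity in the word ``far'' is needed.

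One would most like to have the same theorem with the gradings erased. That statement would settle the algebraic Kirchberg--Phillips question of \cite{ALPS}, and \emph{we do not prove it}. Our second main result is a reduction of that question. For finite irreducible graphs other than cycles, we give a necessary and sufficient bimodule condition for ungraded Morita equivalence. From a Morita equivalence we then build a finite-dimensional algebra $\Lambda$ of finite global dimension whose Cartan matrix satisfies
$$\det(I-A_F)=\det C_\Lambda\cdot\det(I-A_E).$$
The Cartan Determinant Conjecture, which predicts that $\det C_\Lambda=1$, thus implies that Morita equivalence of these algebras is the same as flow equivalence.

The article proceeds as follows. Section~\ref{prelim} fixes notation. In Section~\ref{desing} we remove singular vertices while keeping the standard grading. Section~\ref{framed} introduces the categories $\cC_{n,m}$, and Section~\ref{bridge} assembles them into a \emph{bridging groupoid}. The Graded Classification Theorem is proved in Section~\ref{main} (Theorems~\ref{thm:morita} and \ref{thm:iso}). Section~\ref{ungraded}, which is independent of Sections~\ref{desing}--\ref{main}, treats the ungraded problem (Theorems~\ref{thm:context} and \ref{thm:cartan}).

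\section{Preliminaries}\label{prelim}

Our conventions for graphs and Leavitt path algebras are those of \cite{AAS,ART}. Paths are written from left to right, and $vE^n$ is the set of paths of length $n$ with source $v$. A vertex is \emph{regular} if it emits a finite nonzero number of edges, and \emph{singular} otherwise. All graphs are countable, ``graded'' means $\ZZ$-graded, and modules are unital right modules. For a commutative unital ring $R$, the algebra $L_R(E)$ is spanned by the elements $\alpha\beta^*$, which have degree $|\alpha|-|\beta|$. Its \emph{diagonal} is the span of the elements $\alpha\alpha^*$.

The boundary path space $\partial E$ consists of the infinite paths and the finite paths ending at singular vertices. Let $Z(\alpha)$ be the set of boundary paths beginning with $\alpha$. The sets $Z(\alpha)\setminus\bigcup_{e\in S}Z(\alpha e)$, with $S$ finite, form a basis of compact open sets. The \emph{graph groupoid} is
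$$\cG_E=\{(\alpha z,\,|\alpha|-|\beta|,\,\beta z): r(\alpha)=r(\beta),\ z\in Z(r(\alpha))\}.$$
A basis for its topology is obtained by fixing $\alpha,\beta$ and letting $z$ range over a compact open set.

A \emph{graded groupoid} is an ample Hausdorff groupoid $\cK$ with a continuous homomorphism to $\ZZ$. For $\cG_E$ this homomorphism is the middle coordinate. The Steinberg algebra $A_R(\cK)$ is the graded convolution algebra of compactly supported locally constant functions $\cK\to R$. There is a graded $*$-isomorphism $L_R(E)\cong A_R(\cG_E)$ sending $\alpha\alpha^*$ to $1_{Z(\alpha)}$ (see \cite{CS}), and we treat it as an identification.

\begin{dfn}
A subset of the unit space of $\cK$ is \emph{full} if it meets every orbit. Two graded groupoids are \emph{graded equivalent} if they are graded isomorphic to the restrictions $\cK|_U$ and $\cK|_{U'}$ of one graded groupoid $\cK$ to full open sets $U$ and $U'$.
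\end{dfn}

For a graded module $V$, let $V\langle n\rangle$ denote $V$ with all degrees raised by $n$. For a graded ring $S$ with local units of degree zero, let $\cV(S)$ be the category of finitely generated graded projective $S$-modules and degree-zero maps. An equivalence of categories is \emph{graded} if it commutes with $\langle1\rangle$ up to natural isomorphism. The objects of $\cV(S)$ are the compact projective objects of $\mathsf{Gr}$-$S$, and $\mathsf{Gr}$-$S$ is the category of contravariant additive functors on $\cV(S)$. So $S$ and $S'$ are graded Morita equivalent exactly when there is a graded equivalence $\cV(S)\to\cV(S')$. No linearity over a field is assumed.

\begin{lem}\label{lem:corner}
Let $U$ be a full open set of units of a graded groupoid $\cK$. There is a graded equivalence $\cV(A_R(\cK|_U))\to\cV(A_R(\cK))$ that takes $1_CA_R(\cK|_U)$ to $1_CA_R(\cK)$ for every compact open $C\subseteq U$.
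\end{lem}

\begin{proof}
Put $A=A_R(\cK)$. If $W$ is a compact open bisection of degree $t$, then multiplication by $1_W$ gives $1_{s(W)}A\langle t\rangle\cong1_{r(W)}A$. By fullness, every compact open set of units is a finite disjoint union of sets $r(W)$ with $s(W)\subseteq U$. So in both categories every object is a summand of a finite sum of shifts of the modules named in the statement. In both categories, the morphisms between such shifts are the homogeneous components of $1_CA1_{C'}=1_CA_R(\cK|_U)1_{C'}$.
\end{proof}

\section{Removing Singular Vertices\\ without Changing the Grading}\label{desing}

Our aim in this section is to reduce to row-finite graphs with no sinks. The desingularization of Drinen and Tomforde \cite{DT} replaces edges by longer paths, so it does not respect the standard grading. We compensate for each delay by looking further ahead in the graph.

\begin{prp}[Graded Desingularization]\label{prp:desing}
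For every countable graph $E$ there is a countable row-finite graph $\widetilde E$ with no sinks such that $\cG_E$ is graded isomorphic to the restriction of $\cG_{\widetilde E}$ to a full open set.
\end{prp}

\begin{proof}
Choose $\delta:E^1\to\ZZ_{\ge0}$ that vanishes on edges with regular source and is injective on $s^{-1}(v)$ for each infinite emitter $v$. For $w\in E^0$ and $j\ge0$, define the compact open set
$$Z_j(w)=Z(w)\setminus\bigcup\{Z(e):s(e)=w,\ \delta(e)<j\}.$$
Call $(w,j)$ a \emph{state} if $Z_j(w)\ne\emptyset$, that is, if $j=0$ or $w$ is singular.

Put $\theta(e_1\cdots e_l)=\max_i(i+\delta(e_i))$, and put $\theta(v)=0$ for vertices. For $x\in\partial E$, let $x[n]$ be the longest initial path $\alpha$ of $x$ with $\theta(\alpha)\le n$. Since $\theta(\alpha\beta)=\max(\theta(\alpha),|\alpha|+\theta(\beta))$, we have
\begin{equation}\label{eq:self}
(\alpha z)[\,|\alpha|+i\,]=\alpha\,(z[i])\qquad\text{whenever }i\ge0\text{ and }\theta(\alpha)\le|\alpha|+i.
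\end{equation}
Let $\cP_n$ be the partition of $\partial E$ into the fibres of $x\mapsto x[n]$. The cell over $\alpha$ is $\alpha Z_{n-|\alpha|}(r(\alpha))$, and we call the state $(r(\alpha),n-|\alpha|)$ its \emph{type}. Each $\cP_{n+1}$ refines $\cP_n$, and the cells of all the $\cP_n$ form a basis for the topology. Note that $Z_j(w)$ is itself a cell of $\cP_j$, of type $(w,j)$.

The vertices of $\widetilde E$ are the states. The edges leaving $(w,j)$ are the cells of $\cP_{j+1}$ contained in $Z_j(w)$, and the range of an edge is its type. Since $Z_j(w)$ is compact and nonempty, $\widetilde E$ is row-finite and has no sinks.

Let $\alpha Z_i(u)$ be a cell of $\cP_n$ of type $(u,i)$. By \eqref{eq:self}, prefixing by $\alpha$ is a type-preserving bijection from the cells of $\cP_{i+l}$ in $Z_i(u)$ to the cells of $\cP_{n+l}$ in $\alpha Z_i(u)$, for every $l\ge0$. By induction on $l$, the paths of length $l$ leaving $(w,j)$ therefore correspond to the cells of $\cP_{j+l}$ in $Z_j(w)$. This gives homeomorphisms $h_{w,j}$ from $Z_j(w)$ onto the set of infinite paths leaving $(w,j)$. If the path $\lambda$ corresponds to the cell $\alpha Z_i(u)$, then
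\begin{equation}\label{eq:h}
h_{w,j}(\alpha z)=\lambda\,h_{u,i}(z)\qquad\text{for }z\in Z_i(u).
\end{equation}
The maps $h_{v,0}$ combine to a homeomorphism $h$ from $\partial E$ onto an open set $U\subseteq\partial\widetilde E$. This set is full, because each state $(w,j)$ can be reached from $(w,0)$.

Let $\lambda,\mu$ be paths that start at states of the form $(v,0)$ and have common range $(u,i)$. Let $\alpha Z_i(u)$ and $\beta Z_i(u)$ be their cells. Then $|\lambda|-|\mu|=|\alpha|-|\beta|$. By \eqref{eq:h}, the map $(x,t,y)\mapsto(hx,t,hy)$ carries the open bisection
$$\{(\alpha z,|\alpha|-|\beta|,\beta z):z\in Z_i(u)\}$$
homeomorphically onto the basic bisection determined by $\lambda$ and $\mu$. The latter bisections cover $\cG_{\widetilde E}|_U$. The former cover $\cG_E$: given $(\alpha'z,|\alpha'|-|\beta'|,\beta'z)$, apply \eqref{eq:self} with $l$ large and take $\alpha=\alpha'(z[l])$ and $\beta=\beta'(z[l])$. So the map is a graded isomorphism $\cG_E\to\cG_{\widetilde E}|_U$.
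\end{proof}

\begin{exm}
At a sink, the construction just attaches an infinite tail. If $E$ has one vertex $v$ and loops $e_0,e_1,\dots$ with $\delta(e_j)=j$, then $\widetilde E$ has vertices $v_j=(v,j)$. The vertex $v_j$ emits one edge to $v_{j+1}$, and one further edge to $r(\lambda)$ for each path $\lambda$ of length $j$ leaving $v_0$.
\end{exm}

\section{Doubly Framed Modules}\label{framed}

In this section $E$ and $F$ are row-finite graphs with no sinks, $L=L_k(E)$, $L'=L_k(F)$, and $\Phi:\cV(L)\to\cV(L')$ is a graded equivalence. Let $\mathcal M$ be the monoid of isomorphism classes in $\cV(L)$.

\begin{dfn}
A \emph{frame of level $n$} on $V\in\cV(L)$ is a finite-dimensional $kE^0$-submodule $X\subseteq V_n$ for which the multiplication map $X\otimes_{kE^0}L\to V$ is bijective. Its \emph{$r$th expansion} is
$$X^{(r)}=\operatorname{span}\{x\alpha:x\in X,\ \alpha\in E^r\}.$$
Frames on $L'$-modules are defined in the same way, using $F$.
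\end{dfn}

Since $vL=\bigoplus_{\alpha\in vE^r}\alpha L$ and $\alpha L\cong r(\alpha)L\langle r\rangle$, the expansion $X^{(r)}$ is a frame of level $n+r$. Every $kE^0$-map between frames of the same level extends uniquely to a morphism of modules. Bases of frames will always consist of vectors $x$ with $x=xv$ for some vertex $v$.

\begin{lem}\label{lem:frames}\leavevmode
\begin{enumerate}
\item If $X,X'$ are frames of the same level on $V,V'$, and $g:V\to V'$ is a morphism, then $g(X^{(r)})\subseteq X'^{(r)}$ for all large $r$.
\item If an idempotent $p\in\End(V)$ preserves a frame $X$, then $pX$ is a frame on $pV$.
\item Every object of $\cV(L)$ has frames of all sufficiently high levels.
\item The monoid $\mathcal M$ is cancellative.
\end{enumerate}
\end{lem}

\begin{proof}
In bases of $X$ and $X'$, the map $g$ is a finite matrix over $L_0$. If $|\alpha|=|\beta|\le r$ and $\gamma\in E^r$, then $\alpha\beta^*\gamma$ is zero or a path of length $r$. This proves (1), and (2) is immediate. A finite sum of modules $vL\langle n\rangle$ has a frame, obtained by expanding to a common level. Its summands then have frames by (1) and (2), which proves (3).

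Finally, let $V\oplus V''\cong V'\oplus V''$. By (1), applied to the isomorphism and to its inverse, there are frames of a common level with $X\oplus X''\cong X'\oplus X''$ as $kE^0$-modules. Then $X\cong X'$, and so $V\cong V'$.
\end{proof}

\begin{dfn}
A \emph{doubly framed module of level $(n,m)$} is a triple $\xi=(V,X,Y)$, where $V\in\cV(L)$, $X$ is a frame of level $n$ on $V$, and $Y$ is a frame of level $m$ on $\Phi V$. These triples form an additive category $\cC_{n,m}$, whose morphisms are the maps $g:V\to V'$ with $g(X)\subseteq X'$ and $(\Phi g)(Y)\subseteq Y'$. Define
$$\fa\xi=(V,X^{(1)},Y),\qquad\fb\xi=(V,X,Y^{(1)}),\qquad\tau\xi=(V\langle1\rangle,X,Y).$$
\end{dfn}

In the last formula we identify $\Phi(V\langle1\rangle)$ with $(\Phi V)\langle1\rangle$. The three functors are additive and commute with one another, and $\tau:\cC_{n,m}\to\cC_{n+1,m+1}$ is an equivalence. The endomorphism ring of $\xi$ is an intersection of two semisimple subrings of $\End(V)$, as in \cite{BD}. Since $\Phi$ is an equivalence, the roles of $E$ and $F$ are symmetric in all that follows.

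\begin{prp}\label{prp:KS}
Every object of $\cC_{n,m}$ is a finite direct sum of objects with local endomorphism rings. Hence the Krull--Schmidt theorem holds in $\cC_{n,m}$.
\end{prp}

\begin{proof}
Idempotents split by Lemma~\ref{lem:frames}(2). Induction on $\dim X$ then writes every object as a finite sum of indecomposables.

Let $\xi=(V,X,Y)$ be indecomposable, and let $g\in\End(\xi)$. Fitting's lemma on $X$ gives an idempotent $p\in\End(V)$ that preserves $X$ and commutes with $g$, such that $g$ is invertible on $pV$ and nilpotent on $(1-p)V$. In the same way, Fitting's lemma on $Y$ gives an idempotent $q$ for $\Phi g$. Both $q$ and $\Phi p$ are the projection onto the image of a high power of $\Phi g$ along its kernel. So $q=\Phi p$, and $p\in\End(\xi)$.

If $p=0$, then $g$ is nilpotent. If $p=1$, then $g$ and $\Phi g$ restrict to bijections of $X$ and $Y$, so $g$ is a unit of $\End(\xi)$. A nonzero ring in which every nonunit is nilpotent is local.
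\end{proof}

We next single out the objects that behave like vertices of $E$.

\begin{dfn}
Call $\xi=(V,X,Y)$ \emph{$E$-simple} if $\dim X=1$. In that case $X=kx$, where $x=xv$ for a unique vertex $v$, which we call the \emph{vertex of $\xi$}. We then have $V=\bigoplus_{e\in vE^1}xeL$. Let $p_e$ be the corresponding projections. Call $\xi$ \emph{$E$-split} if, in addition, every $\Phi p_e$ preserves $Y$. In that case
$$\fa\xi=\bigoplus_{e\in vE^1}\xi e,\qquad\text{where }\ \xi e:=(xeL,\ kxe,\ (\Phi p_e)Y),$$
and $\xi e$ is $E$-simple with vertex $r(e)$.

Every $E$-simple object is said to be $E$-split \emph{to depth $0$}. An object is $E$-split \emph{to depth $r\geq1$} if it is $E$-split and every $\xi e$ is $E$-split to depth $r-1$. The corresponding notions for $F$ are defined symmetrically.
\end{dfn}

An $E$-simple object is indecomposable. An isomorphism of $E$-simple objects only rescales $x$, so these notions, and the assignment $\xi\mapsto\xi e$, are compatible with isomorphisms. They are also compatible with $\tau$.

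\begin{lem}\label{lem:split}\leavevmode
\begin{enumerate}
\item If $\xi$ is $E$-simple, then so is $\fb\xi$, with the same vertex. If $\xi$ is $E$-split, then so is $\fb\xi$, and $(\fb\xi)e=\fb(\xi e)$.
\item Given any $\xi$ and $r$, for all large $s$ every indecomposable summand of $\fb^s\xi$ is $E$-split to depth $r$.
\item If $\xi$ and $\xi'$ are $E$-simple, with the same vertex and the same first level $n$, then $\fb^s\xi\cong\fb^{s'}\xi'$ for some $s,s'\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because a map that preserves $Y$ also preserves $Y^{(1)}$.

For (2), choose a basis $x_1,\dots,x_d$ of $X$. There are finitely many projections onto the summands $x_i\alpha L$ with $|\alpha|\le r$. By Lemma~\ref{lem:frames}(1), their images under $\Phi$ all preserve $Y^{(s)}$ once $s$ is large. Then $\fb^s\xi$ is a sum of $d$ objects that are $E$-split to depth $r$, and Proposition~\ref{prp:KS} gives the claim.

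For (3), there is an isomorphism $g:V\to V'$ with $g(X)=X'$. Expand $Y$ and $Y'$ to a common level, and apply Lemma~\ref{lem:frames}(1) to $\Phi g$ and to its inverse.
\end{proof}

\section{The Bridging Groupoid}\label{bridge}

We keep the hypotheses of Section~\ref{framed} until Theorem~\ref{thm:bridge}. Our first task is to build a rank-two graph, in the sense of Kumjian and Pask \cite[\S6]{KP}.

Its \emph{vertices} are the isomorphism classes of indecomposable doubly framed modules, of all levels. The number of \emph{$\fa$-edges} from $\xi$ to $\eta$ is the multiplicity of $\eta$ in $\fa\xi$, and \emph{$\fb$-edges} are defined likewise. Each vertex emits a finite nonzero number of edges of each colour. At an $E$-split vertex $\xi$ with vertex $v$, we label the outgoing $\fa$-edges by $vE^1$, in such a way that the edge labelled $e$ ends at $\xi e$. At an $F$-split vertex we label the outgoing $\fb$-edges by edges of $F$ in the same way.

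Since $\fa\fb=\fb\fa$, the number of paths from $\xi$ to $\eta$ coloured ``$\fa$ then $\fb$'' equals the number coloured ``$\fb$ then $\fa$''. Choose a bijection between these two sets of paths, and call each matched pair a \emph{square}. We impose two rules on this choice.
\begin{enumerate}
\item[(R$_E$)] At an $E$-split vertex $\xi$, the path $\xi\to\xi e\to\fb(\xi e)$ is matched with $\xi\to\fb\xi\to(\fb\xi)e$. Here both $\fa$-edges are labelled $e$, and the $\fb$-edges are the only ones available.
\item[(R$_F$)] The symmetric rule holds at every $F$-split vertex.
\end{enumerate}
These rules make sense by Lemma~\ref{lem:split}(1). They do not conflict. Indeed, a vertex that is both $E$-split and $F$-split emits exactly one $\fa$-edge, which ends at an $E$-simple vertex, so there is only one path of each kind to match. Finally, $\tau$ changes levels, so it acts freely on the vertices. We make all choices at one vertex in each $\tau$-orbit and then translate them. Thus $\tau$ acts on edges and squares, preserving labels.

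\begin{dfn}
A \emph{grid} is an assignment of $\fa$-edges to the horizontal unit segments of $\ZZ_{\ge0}^2$, and of $\fb$-edges to the vertical ones, for which every unit cell is a square. A \emph{rectangle} is such an assignment on a box $[0,p]$, where $p\in\ZZ_{\ge0}^2$. Its \emph{end} is the vertex at $p$. Let $\Sigma$ be the set of grids, and let $Z(\lambda)$ be the set of grids that begin with the rectangle $\lambda$. The \emph{level} of a grid is the level of its vertex at the origin.
\end{dfn}

A square is determined by either of its two paths. So any path of edges placed along a monotone staircase from $0$ to $p$ extends uniquely to a rectangle, by filling in one cell at a time. It follows that the cylinders $Z(\lambda)$ are nonempty, and that they form a basis of compact open sets for a Hausdorff topology on $\Sigma$. It also follows that the shift $\sigma^p$ maps $Z(\lambda)$ homeomorphically onto $Z(\operatorname{end}\lambda)$ when $\lambda$ has size $p$. We write the inverse map as $z\mapsto\lambda z$.

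The \emph{bridging groupoid} of $\Phi$ is
$$\cK=\{(x,t,y)\in\Sigma\times\ZZ\times\Sigma:\ \sigma^px=\tau^t\sigma^qy\text{ for some }p,q\in\ZZ_{\ge0}^2\}.$$
Its product is $(x,t,y)(y,t',z)=(x,t+t',z)$, and it is graded by $t$. In this definition $p-q$ is determined by $t$ and the levels of $x$ and $y$. Hence the sets
$$\{(\lambda(\tau^tz),\,t,\,\mu z):z\in Z(\operatorname{end}\mu)\},\qquad\text{where }\operatorname{end}\lambda=\tau^t(\operatorname{end}\mu),$$
form a basis of compact open bisections that makes $\cK$ a graded groupoid.

For $v\in E^0$, choose a vertex $\xi_v=(vL,kv,Y_v)$ of first level $0$. This is possible by Lemma~\ref{lem:frames}(3). Put $D=\bigsqcup_vZ(\xi_v)$.

\begin{prp}\label{prp:D}
The open set $D$ is full, and there is a homeomorphism $\pi:D\to\partial E$ for which $(x,t,y)\mapsto(\pi x,t,\pi y)$ is a graded isomorphism $\cK|_D\to\cG_E$. For each $\alpha\in E^r$, the set $\pi^{-1}Z(\alpha)\subseteq D$ is a cylinder whose end has underlying module isomorphic to $\alpha L$.
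\end{prp}

\begin{proof}
We define $\pi$ on all of $\Sigma$. Let $x$ be a grid, and let $i\ge0$. The vertex $x(i,s)$ is a summand of $\fb^sx(i,0)$, so it is $E$-split for large $s$ by Lemma~\ref{lem:split}(2). By (R$_E$), the label $e_i$ of the $\fa$-edge at $(i,s)$ is then independent of $s$. The sequence $\pi x=e_0e_1\cdots$ is an infinite path in $E$. With $\sigma$ also denoting the shift on paths, we have
\begin{equation}\label{eq:pi}
\pi(\tau x)=\pi x\qquad\text{and}\qquad\pi(\sigma^{(i,j)}x)=\sigma^i(\pi x).
\end{equation}

\smallskip\noindent\textsc{Step 1:} \emph{If $\xi$ is $E$-simple with vertex $v$, then $\pi:Z(\xi)\to Z(v)$ is a homeomorphism.}

Given $r$, choose $s\ge r$ such that $\fb^s\xi$ is $E$-split to depth $r$. A rectangle of size $(r,s)$ at $\xi$ is determined by its left side and its top. The left side is the unique $\fb$-path of length $s$ from $\xi$. The top is an arbitrary $\fa$-path of length $r$ from $\fb^s\xi$, and labels identify these paths with $vE^r$. If $\lambda_\alpha$ is the rectangle corresponding to $\alpha\in vE^r$, then (R$_E$) gives $Z(\lambda_\alpha)=Z(\xi)\cap\pi^{-1}Z(\alpha)$. As $r$ grows, the partitions $\{Z(\lambda_\alpha)\}$ and $\{Z(\alpha)\}$ generate the topologies of the two compact spaces. This proves Step~1. Taking $\xi=\xi_v$ shows that $\pi:D\to\partial E$ is a homeomorphism, and it also gives the last assertion of the proposition.

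\smallskip\noindent\textsc{Step 2:} \emph{If $x$ and $y$ have the same first level and $\pi x=\pi y$, then $\sigma^{(0,s)}x=\sigma^{(0,s')}y$ for some $s,s'$.}

After shifting upward, both grids start at $E$-simple objects whose vertex is $s(\pi x)$. By Lemma~\ref{lem:split}(3), after shifting further they start at the same $E$-simple object. Now use \eqref{eq:pi} and the injectivity in Step~1.

\smallskip\noindent\textsc{Step 3:} \emph{The groupoid isomorphism.}

Let $x,y\in D$. If $\sigma^px=\tau^t\sigma^qy$, then comparing first levels gives $t=p_1-q_1$, and \eqref{eq:pi} gives $\sigma^{p_1}\pi x=\sigma^{q_1}\pi y$. So $(\pi x,t,\pi y)\in\cG_E$. Since $p$ and $q$ can be kept fixed on a basic bisection, the map is continuous.

Conversely, suppose that $\sigma^i\pi x=\sigma^j\pi y$ and $t=i-j$. Then Step~2 applies to $\sigma^{(i,0)}x$ and $\tau^t\sigma^{(j,0)}y$, and it shows that $(x,t,y)\in\cK$. So we have a continuous bijective homomorphism of \'etale groupoids that is a homeomorphism on units. Such a map is a local homeomorphism, and hence an isomorphism.

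Finally, let $x\in\Sigma$ have first level $n$, and choose $y\in D$ with $\pi y=\pi x$. Step~2, applied to $x$ and $\tau^ny$, gives $(x,n,y)\in\cK$. So $D$ is full.
\end{proof}

We now allow arbitrary countable graphs. For classes in a monoid, we write $\mu\le\mu'$ to mean that $\mu'=\mu+\nu$ for some $\nu$.

\begin{thm}[The Bridging Groupoid]\label{thm:bridge}
Let $E$ and $F$ be countable graphs, and let $\Phi:\cV(L_k(E))\to\cV(L_k(F))$ be a graded equivalence. Then there is a graded groupoid $\cK$, with full open sets $U,U'$ and graded identifications $\cK|_U=\cG_E$ and $\cK|_{U'}=\cG_F$. Moreover, each compact open set $C$ of units has a class $[C]$ in the cancellative monoid of isomorphism classes of $\cV(L_k(E))$. This class is additive over disjoint unions and has the following properties.
\begin{enumerate}
\item $[C]=[1_CL_k(E)]$ for $C\subseteq U$, and $\Phi[C]=[1_CL_k(F)]$ for $C\subseteq U'$.
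\item $[s(W)]=[r(W)]$ for every compact open bisection $W$ of degree zero.
\item If $[C]\le[C']$, then there is such a bisection $W$ with $s(W)=C$ and $r(W)\subseteq C'$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prp:desing} and Lemma~\ref{lem:corner}, it suffices to treat $\widetilde E$ and $\widetilde F$ and then shrink $U$ and $U'$. So we assume that $E$ and $F$ are row-finite with no sinks. Take $\cK$ as above. Let $U=D$, and let $U'$ be the analogous set for $F$. Proposition~\ref{prp:D} and its mirror image give the two identifications, and Lemma~\ref{lem:frames}(4) gives cancellation.

Let $C\subseteq\Sigma$ be compact open. For all large $(n,m)$, the set $C$ is uniquely a finite disjoint union of cylinders whose ends have level $(n,m)$. Let $\xi_C^{n,m}$ be the direct sum of these ends. By the definition of the edges,
\begin{equation}\label{eq:subdivide}
\xi_C^{n+1,m}\cong\fa\,\xi_C^{n,m}\qquad\text{and}\qquad\xi_C^{n,m+1}\cong\fb\,\xi_C^{n,m}.
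\end{equation}
So the class $[C]$ of the module underlying $\xi_C^{n,m}$ does not depend on $(n,m)$. It is clearly additive. Property (1) follows from the last assertion of Proposition~\ref{prp:D} and its mirror image. Property (2) holds because $W$ is a finite disjoint union of basic bisections with $\operatorname{end}\lambda=\operatorname{end}\mu$.

For (3), let $V$ and $V'$ be the modules underlying $\xi_C^{n,m}$ and $\xi_{C'}^{n,m}$. Choose $g:V\to V'$ and $g':V'\to V$ with $g'g=1$. By Lemma~\ref{lem:frames}(1), both maps respect both frames after $r$ expansions, for some $r$. By \eqref{eq:subdivide}, $\xi_C^{n+r,m+r}$ is then a summand of $\xi_{C'}^{n+r,m+r}$. The Krull--Schmidt theorem now gives an injection from the cylinders of $C$ at this level to those of $C'$ that preserves ends. Let $W$ be the union of the corresponding basic bisections.
\end{proof}

\section{The Graded Classification of Leavitt Path Algebras}\label{main}

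We can now prove the two halves of our first main result.

\begin{thm}[Classification up to graded Morita equivalence]\label{thm:morita}
Let $k$ be any field, and let $E$ and $F$ be countable graphs. The following are equivalent.
\begin{enumerate}
\item $L_k(E)$ and $L_k(F)$ are graded Morita equivalent rings.
\item $\cG_E$ and $\cG_F$ are graded equivalent.
\item $L_R(E)$ and $L_R(F)$ are graded Morita equivalent for every commutative unital ring $R$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:bridge} gives (1)$\Rightarrow$(2). Lemma~\ref{lem:corner}, applied to $U$ and to $U'$, gives (2)$\Rightarrow$(3). Taking $R=k$ gives (3)$\Rightarrow$(1).
\end{proof}

\begin{thm}[Classification up to graded isomorphism]\label{thm:iso}
Let $k$ be any field, and let $E$ and $F$ be countable graphs. The following are equivalent.
\begin{enumerate}
\item There is a graded ring isomorphism $\varphi:L_k(E)\to L_k(F)$.
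\item $\cG_E$ and $\cG_F$ are graded isomorphic.
\item For every commutative unital ring $R$, there is a graded $*$-isomorphism of $R$-algebras $L_R(E)\to L_R(F)$ that carries diagonal onto diagonal.
\end{enumerate}
Given $\varphi$, the isomorphism in {\rm(3)} for $R=k$ can be chosen to induce the same map as $\varphi$ on $K_0^{\rm gr}$.
\end{thm}

\begin{proof}
The implications (2)$\Rightarrow$(3)$\Rightarrow$(1) are immediate from the Steinberg algebra model. Assume (1), and apply Theorem~\ref{thm:bridge} to the equivalence induced by $\varphi$.

Let $C\subseteq U$ be compact open. For every sufficiently large compact open $C'\subseteq U'$, the idempotent $\varphi(1_C)$ lies in $1_{C'}L_k(F)1_{C'}$. By Theorem~\ref{thm:bridge}(1), this gives $[C]\le[C']$. The symmetric statement follows by using $\varphi^{-1}$.

We now use the back-and-forth argument familiar from the classification of AF-algebras. Let $W$ be a compact open bisection of degree zero, possibly empty, with $s(W)\subseteq U$ and $r(W)\subseteq U'$. Let $C\subseteq U$ be a compact open set containing $s(W)$. Choose a compact open $C'\subseteq U'$ containing $r(W)$ with $[C]\le[C']$. Since $[s(W)]=[r(W)]$, cancellation gives
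$$[C\setminus s(W)]\le[C'\setminus r(W)].$$
By Theorem~\ref{thm:bridge}(3), $W$ extends to a bisection of the same kind with source $C$. In the same way, we can extend $W$ so that its range contains any given compact open subset of $U'$.

Both $U$ and $U'$ are $\sigma$-compact. Alternating the two kinds of extension therefore produces an open bisection of degree zero with source $U$ and range $U'$. Conjugation by this bisection is a graded isomorphism $\cK|_U\to\cK|_{U'}$, which proves (2).

Let $\psi:L_k(E)\to L_k(F)$ be the resulting algebra isomorphism. By Theorem~\ref{thm:bridge}(1) and (2), we have $\psi(1_C)L_k(F)\cong\varphi(1_C)L_k(F)$ for every compact open $C\subseteq\partial E$. It remains to note that every object of $\cV(L_k(E))$ is a sum of shifts of modules $1_CL_k(E)$. Over $\widetilde E$, every object has a frame and so is a sum of shifts of vertex modules. Each vertex of $\widetilde E$ is the range of a path starting at some $(v,0)$, so its module is a shift of one of the required form.
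\end{proof}

The algebra $C^*(E)$ is the $C^*$-algebra of $\cG_E$, and its gauge action comes from the grading. So Theorem~\ref{thm:iso} has the following consequence.

\begin{cor}
Let $E$ and $F$ be countable graphs. If $L_k(E)$ and $L_k(F)$ are isomorphic as graded rings for one field $k$, then there is a gauge-equivariant, diagonal-preserving $*$-isomorphism $C^*(E)\to C^*(F)$.
\end{cor}

\section{Morita Equivalence without the Grading}\label{ungraded}

In this section $E$ and $F$ are finite graphs whose adjacency matrices $A_E$ and $A_F$ are irreducible, nonzero, and not permutation matrices. We write $L=L_k(E)$, $P=kE$, and $J$ for the ideal of $P$ generated by the edges. The symbols $L'$, $P'$, and $J'$ have the same meanings for $F$. Let $P_{\le d}$ be the span of the paths of length at most $d$.

We use the following standard facts; see \cite{AB}. The ring $P$ is hereditary. For $a\in L$ we have $aJ^r\subseteq P$ for large $r$, and we have $J^rL=L$ for all $r$. The algebra $L$ is the increasing union of the projective left $P$-modules $\bigoplus_{\beta\in E^r}P\beta^*$. Hence $L$ is flat as a left $P$-module, and the kernel of $V\to V\otimes_PL$ consists of the elements killed by a power of $J$.

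\subsection{Morita Contexts between Path Algebras}

We show that a Morita equivalence cannot move $P$ far from $P'$. The first step is to recognize $P'$ inside $L'$ by means of finite-dimensional modules.

\begin{lem}\label{lem:detect}
Let $b\in L'$. Suppose that $(V\otimes1)b\subseteq V\otimes1$ in $V\otimes_{P'}L'$ for every finite-dimensional $P'$-module $V$. Then $b\in P'$.
\end{lem}

\begin{proof}
Suppose that $b\notin P'$. Replace $b$ by $b\beta$, where $\beta$ is a longest path with $b\beta\notin P'$. The hypothesis still holds. Now $b=bw$ for a vertex $w$, and $p_f:=bf\in P'$ for all $f\in wF^1$. Choose $N\geq1$ with every $p_f$ in $P'_{\le N}$.

The spectral radius of $A_F$ exceeds $1$. So there are positive integer vectors $d$ for which every entry of $A_Fd-d$ is as large as we like. Hence there is a finite-dimensional $kF^0$-module $Q$ such that $S=kF^N\oplus Q$ admits injections
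$$Su\longrightarrow\bigoplus_{f\in uF^1}Qr(f)\qquad(u\in F^0).$$
Make $V=P'_{\le N-1}\oplus S$ into a $P'$-module as follows. Edges act on paths of length less than $N$ by concatenation, and on $S$ through these injections. No nonzero element of $V$ is killed by $J'$, so $V$ embeds in $V\otimes_{P'}L'$.

By hypothesis, $(1\otimes1)b=y\otimes1$ for some $y=yw\in V$. Then $yf=p_f$ for all $f\in wF^1$. Write $y=p+z$ with $p\in P'_{\le N-1}$ and $z\in S$. Comparing components in $Q$ gives $zf=0$, and hence $pf=p_f$, for all $f\in wF^1$. So $b=\sum_fp_ff^*=pw\in P'$, which is a contradiction.
\end{proof}

Suppose now that $L$ and $L'$ are Morita equivalent as $k$-algebras. Let ${}_LH_{L'}$ and ${}_{L'}H'_L$ be the equivalence bimodules, with associative products satisfying $HH'=L$ and $H'H=L'$. A \emph{lattice} in $H'$ is a finitely generated $P$-submodule $X$ with $XL=H'$. Lattices in $H$ are defined in the same way, using $P'$. If $X$ is a lattice, then $XJ^r$ is a lattice of finite codimension in $X$, and it lies inside any given lattice when $r$ is large. So a submodule lying between two lattices is a lattice.

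\begin{prp}\label{prp:bounded}
If $X\subseteq H'$ and $Y\subseteq H$ are lattices, then $XYJ'^{\,r}\subseteq P'$ for large $r$.
\end{prp}

\begin{proof}
Write $X=X_0P$, where $X_0$ is a finite-dimensional $kE^0$-submodule. For a finite-dimensional $P'$-module $V$, put $\widetilde V=V\otimes_{P'}H'$. Let $Z_j$ be the image of $V\otimes_kX_0P_{\le j}$ in $\widetilde V$. We claim that there is a $d\ge1$, \emph{independent of $V$}, such that $Z_d=Z_{d-1}$. The argument is a form of the Schreier technique of \cite{Lew}.

Since $H'$ is projective, the kernel of $X_0\otimes_{kE^0}L\to H'$ has a finite set of generators $\rho$. For $g\in F^0\cup F^1$ and $x$ in a basis of $X_0$, fix a lift $\widetilde{gx}\in X_0\otimes_{kE^0}L$ of $gx$. Then $\widetilde V$ is the quotient of $V\otimes_kX_0\otimes_{kE^0}L$ by the $L$-submodule generated by the relations
$$y\otimes\rho\qquad\text{and}\qquad yg\otimes x\otimes1-y\otimes\widetilde{gx}\qquad(y\in V).$$
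Multiplying these relations by all paths of one large length does not change the submodule they generate. After doing so, they lie in $N_d:=V\otimes X_0\otimes P_{\le d}$, for some $d\ge1$ that does not depend on $V$.

Write $Z_d=Z_{d-1}\oplus C$ as $kE^0$-modules. Make
$$\widehat Z=Z_{d-1}\oplus(C\otimes_{kE^0}P)$$
into a $P$-module, with the natural action on the second summand, and with an edge $e$ sending $z\in Z_{d-1}$ to $ze\in Z_{d-1}\oplus C$. The $P$-map $V\otimes X_0\otimes P\to\widehat Z$ that extends $V\otimes X_0\to Z_0$ agrees on $N_d$ with the natural map to $Z_d$. So it kills the relations, and it induces an $L$-map $\widetilde V\to\widehat Z\otimes_PL$. This map is a left inverse of the natural map $\widehat Z\otimes_PL\to\widetilde V$, as one checks on the generating set $Z_d$. By flatness, the projective module $C\otimes_{kE^0}L$ therefore embeds in $\widetilde V$.

If $C\ne0$, it follows that $\widetilde V\otimes_LH\cong V\otimes_{P'}L'$ has a nonzero projective $L'$-submodule. Every element $z$ of $V\otimes_{P'}L'$ satisfies $zJ'^{\,r}\subseteq V\otimes1$ for some $r$, so $zP'$ is finite-dimensional. On the other hand, for $0\ne a\in L'$ the space $aP'$ contains a nonzero right ideal of $P'$, and so is infinite-dimensional. The same is then true of each nonzero element of a projective $L'$-module. Hence $C=0$, and the claim is proved.

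By the claim, $Z_d$ is a $P$-submodule, so it contains the image of $V\otimes X$. Let $y_1,\dots,y_l$ generate $Y$, and choose $r$ with $X_0P_{\le d}\,y_iJ'^{\,r}\subseteq P'$ for all $i$. Then every $b\in Xy_iJ'^{\,r}$ satisfies the hypothesis of Lemma~\ref{lem:detect}. Since $YJ'^{\,r}=\sum_iy_iJ'^{\,r}$, the result follows.
\end{proof}

The next theorem is an ungraded counterpart of the main theorem of \cite{ART}, with a condition that is necessary as well as sufficient.

\begin{thm}[A bimodule criterion for Morita equivalence]\label{thm:context}
Let $k$ be any field. The following are equivalent.
\begin{quote}
\begin{enumerate}
\item[(ME)] The rings $L_k(E)$ and $L_k(F)$ are Morita equivalent.
\item[(Con)] There is a $k$-linear Morita context $({}_PB_{P'},\,{}_{P'}B'_P)$, with $B$ and $B'$ finitely generated projective as right modules, whose trace ideals satisfy
$$J^n\subseteq BB'\subseteq J\qquad\text{and}\qquad J'^{\,n}\subseteq B'B\subseteq J'$$
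for some $n$.
\end{enumerate}
\end{quote}
\end{thm}

\begin{proof}
(ME)$\Rightarrow$(Con). Both algebras have centre $k$ \cite{AC}, so the equivalence is semilinear. Every automorphism of $k$ extends to an automorphism of $L'$ that fixes the generators. So we may assume that the equivalence is $k$-linear.

Write $1_L=\sum_iy_ix_i$ with $y_i\in H$ and $x_i\in H'$. Choose a lattice $X\subseteq H'$ containing the $x_i$, and put
$$B_0=\{y\in H:Xy\subseteq P'\}.$$
This is a $P$--$P'$-bimodule. It contains a lattice by Proposition~\ref{prp:bounded}. It is contained in $\sum_iy_iP'$, because $y=\sum_iy_i(x_iy)$. So $B_0$ is a lattice. Symmetrically, there is a $P'$--$P$-bimodule $B_0'$ that is a lattice in $H'$.

Put $B=B_0J'^{\,r}$ and $B'=B_0'J^r$ with $r$ large. Proposition~\ref{prp:bounded} and its mirror image give $B'B\subseteq J'$ and $BB'\subseteq J$. The module $H$ embeds in some $(L')^l$, and for large $r$ this embedding carries $B$ into $(P')^l$. So $B$ is projective, and likewise so is $B'$. Finally, $BB'L=BH'=HH'=L$. Write $1=\sum_ic_ia_i$ with $c_i\in BB'$ and $a_i\in L$, and choose $n$ with $a_iJ^n\subseteq P$ for all $i$. Then $J^n\subseteq BB'$. The argument for $B'B$ is the same.

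(Con)$\Rightarrow$(ME). For an ideal $I$ of $P$, call a module $M$ \emph{$I$-closed} if the map $M\to\Hom_P(I,M)$ is bijective. Equivalently, $\Hom(Z,M)=\Ext^1(Z,M)=0$ for every module $Z$ killed by a power of $I$. So the $BB'$-closed modules are the $J$-closed modules. These are the modules for which every map $Mv\to\bigoplus_{e\in vE^1}Mr(e)$ is bijective, and they form the category of $L$-modules. The same holds for $F$. By a theorem of M\"uller \cite{Mul}, any Morita context induces an equivalence between the categories of modules that are closed for its two trace ideals.
\end{proof}

\subsection{The Relationship with the Cartan Determinant Conjecture}

The \emph{Cartan matrix} $C_\Lambda$ of a finite-dimensional algebra $\Lambda$ records the multiplicities of the simple modules in the indecomposable projective modules. If $\Lambda$ has finite global dimension, then $\det C_\Lambda=\pm1$. The \emph{Cartan Determinant Conjecture} asserts that the sign is always $+1$. It holds in global dimension two \cite{Zac}, for positively graded algebras \cite{Wil}, and for representation-finite algebras over algebraically closed fields \cite{Eno}. It remains open in general \cite{LSZ}.

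\begin{thm}[The sign of $\det(I-A)$ is a Cartan determinant]\label{thm:cartan}
If $L_k(E)$ and $L_k(F)$ are Morita equivalent, then there is a finite-dimensional algebra $\Lambda$ of finite global dimension over the algebraic closure of $k$ such that
$$\det(I-A_F)=\det C_\Lambda\cdot\det(I-A_E).$$
\end{thm}

\begin{proof}
Take a context as in (Con). After extending scalars, we may assume that $k$ is algebraically closed. We have $J^{nm}B\subseteq B(B'B)^m\subseteq BJ'^{\,m}$ and $BJ'^{\,nm}B'\subseteq(BB')^{m+1}\subseteq J^m$, and symmetrically. So all the products in the context are continuous for the adic topologies, and we may complete $P$, $P'$, $B$, and $B'$. We keep the same letters for the completions.

The conditions in (Con) still hold. The rings $P$ and $P'$ are now semiperfect. A submodule of a finitely generated projective $P$-module $N$ that contains some $NJ^m$ is again finitely generated projective, since it is the completion of a submodule of finite codimension over the path algebra. Put
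$$T=\begin{pmatrix}P&B\\B'&P'\end{pmatrix},\qquad\varepsilon=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\varepsilon'=1-\varepsilon.$$

\smallskip\noindent\textsc{Step 1:} \emph{Admissible modules.}

Call a $T$-module $X$ \emph{admissible} if $X\varepsilon$ and $X\varepsilon'$ are finitely generated projective over $P$ and $P'$, respectively. The ring $\End_T(X)$ is a closed subalgebra of $\End_P(X\varepsilon)\times\End_{P'}(X\varepsilon')$. Its elements with image in $X\varepsilon J\oplus X\varepsilon'J'$ form a topologically nilpotent ideal of finite codimension. So $\End_T(X)$ is semiperfect. The admissible modules therefore form a Krull--Schmidt category, in which each local endomorphism ring has residue field $k$. The modules $vT$, for $v\in E^0$, and $wT$, for $w\in F^0$, are admissible, indecomposable, and pairwise nonisomorphic.

Let $X$ be admissible, and let $N\subseteq X\varepsilon$ be a finitely generated projective $P$-submodule. The kernel of $N\otimes_P\varepsilon T\to X$ is killed by $\varepsilon$. So it lies in the projective $P'$-module $N\otimes_PB$ and is killed by $B'B\supseteq J'^{\,n}$. Since $F$ has no sinks, this kernel is zero. In particular,
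\begin{equation}\label{eq:approx}
X\varepsilon T\in\add(\varepsilon T)\qquad\text{and}\qquad vJT\cong\bigoplus_{e\in vE^1}r(e)T.
\end{equation}
The quotients $X/X\varepsilon T$ and $vT/vJT$ are finite-dimensional, because $X\varepsilon B\supseteq X\varepsilon'J'^{\,n}$ and $vJB\supseteq vBJ'^{\,n}$. Every submodule between $X\varepsilon T$ and $X$ is admissible. The same statements hold with $E$ and $F$ interchanged.

\smallskip\noindent\textsc{Step 2:} \emph{A chain of modules leading from $F$ to $E$.}

We adapt a construction of Iyama \cite{Iya}. Put
$$M_0=\varepsilon'T\qquad\text{and}\qquad M_{i+1}=M_0\varepsilon T+\rad(\End_TM_i)\,M_i.$$
Each $M_i$ is admissible, and $M_i\varepsilon=M_0\varepsilon$. By Nakayama's lemma, the finite-dimensional modules $M_i/M_0\varepsilon T$ decrease strictly until they vanish. So $M_l=M_0\varepsilon T\in\add(\varepsilon T)$ for some $l$.

Let $\cX$ be the finite set of isomorphism classes of indecomposable summands of $\varepsilon T\oplus M_0\oplus\dots\oplus M_l$. It contains $\cX_E=\{vT\}$ and $\cX_F=\{wT\}$. For $X=vT$, put $\ell(X)=l$ and $X^-=vJT$. For $X\notin\cX_E$, let $i=\ell(X)<l$ be the largest index for which $X$ is a summand of $M_i$. Let $X^-\subseteq X$ be the sum of $X\varepsilon T$ and the images of all radical morphisms $M_i\to X$. Then $X^-$ is a summand of $M_{i+1}$, so each of its indecomposable summands $Z$ has $\ell(Z)>i$. In particular, $X^-\ne X$. We claim that
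\begin{equation}\label{eq:rad}
\Hom(Z,X^-)=\rad(Z,X)\qquad\text{whenever }X,Z\in\cX\text{ and }\ell(Z)\ge\ell(X).
\end{equation}
For $X\in\cX_E$ this says that $vJu$ is the radical part of $vPu$. Let $X\notin\cX_E$, and put $i=\ell(X)$. Each $M_{j+1}$ is generated by $M_j$ and $\varepsilon T$, so $Z$ is generated by $M_i$ and $\varepsilon T$. Hence every radical morphism $Z\to X$ has image in $X^-$. Conversely, a morphism with image in $X^-$ is not an isomorphism. This proves \eqref{eq:rad}.

\smallskip\noindent\textsc{Step 3:} \emph{A determinant computed from $E$.}

Let $G=\bigoplus_{X\in\cX}X$, and let $\Gamma=\End_T(G)$. This is a basic semiperfect algebra. Write $\Pi_X=\Hom_T(G,X)$ for $X\in\add G$. For $X\in\cX$, the module $\Pi_X$ is an indecomposable projective with one-dimensional top $S_X$. The module
$$\Delta_X=\Pi_X/\Pi_{X^-}$$
is finite-dimensional, because $X/X^-$ is. By \eqref{eq:rad}, it has $S_X$ once as a composition factor, and all of its other factors $S_Z$ have $\ell(Z)<\ell(X)$.

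By induction on $\ell$, every $S_X$ has a finite resolution by finitely generated projective modules. Taking Euler characteristics gives a homomorphism
$$\chi:\bigoplus_{X\in\cX}\ZZ[S_X]\longrightarrow\bigoplus_{X\in\cX}\ZZ[\Pi_X],$$
which we regard as a square matrix indexed by $\cX$. The classes $[\Delta_X]$ are unitriangular with respect to the $[S_X]$. Their images $[\Pi_X]-[\Pi_{X^-}]$ form a matrix that is block triangular with respect to $\ell$. Its diagonal blocks are identity matrices for $\ell<l$, and $I-A_E$ for $\ell=l$, by \eqref{eq:approx}. Hence
\begin{equation}\label{eq:chi}
\det\chi=\det(I-A_E).
\end{equation}

\smallskip\noindent\textsc{Step 4:} \emph{The same determinant computed from $F$.}

Put $X^\circ=X\varepsilon'T$ for $X\notin\cX_F$, and $X^\circ=wJ'T$ for $X=wT$. In both cases $X^\circ\in\add(\varepsilon'T)$, and $\Delta_X'=\Pi_X/\Pi_{X^\circ}$ is finite-dimensional. Let $\Lambda$ be the quotient of $\Gamma$ by the ideal of maps that factor through $\add(\varepsilon'T)$.

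A map into $X$ factors through $\add(\varepsilon'T)$ exactly when its image lies in $X\varepsilon'T$. So the modules $\Delta'_X$ with $X\notin\cX_F$ are the indecomposable projective $\Lambda$-modules, and $\Lambda$ is finite-dimensional. For $X\in\cX_F$, the module $\Delta'_X$ has $S_X$ once as a composition factor, and it has no other factor indexed by $\cX_F$. So the matrix of the classes $[\Delta'_X]$ has determinant $\det C_\Lambda$. The matrix of their images $[\Pi_X]-[\Pi_{X^\circ}]$ is block triangular, with diagonal blocks $I$ and $I-A_F$. Therefore
$$\det(I-A_F)=\det\chi\cdot\det C_\Lambda,$$
and \eqref{eq:chi} gives the stated formula.

It remains to bound the global dimension of $\Lambda$. Let $N$ be a $\Lambda$-module, and let $X\notin\cX_F$. Then $\Hom_\Gamma(\Pi_{X^\circ},N)=0$, so $\Ext^i_\Gamma(\Delta'_X,N)=0$ for all $i\ge1$. A projective resolution over $\Lambda$ therefore computes $\Ext_\Gamma(-,N)$. For a simple $\Lambda$-module $S$, this gives $\Ext^i_\Lambda(S,N)=\Ext^i_\Gamma(S,N)$. By Step~3, these groups vanish for large $i$, uniformly in $N$.
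\end{proof}

\subsection{The Relationship with the Algebraic Kirchberg--Phillips Question}

Let $L_2$ be the Leavitt algebra of the graph with one vertex and two loops. Its Cuntz splice $L_{2_-}$ is the Leavitt path algebra of the graph with adjacency matrix
$\left(\begin{smallmatrix}2&1&0\\1&1&1\\0&1&1\end{smallmatrix}\right)$.
Both algebras have trivial $K_0$, while $\det(I-A)$ equals $-1$ for the first and $+1$ for the second. To our knowledge, it is still unknown whether they are isomorphic over a field. Over $\ZZ$ they are not $*$-isomorphic \cite{JS}.

\begin{cor}\label{cor:KP}
Let $k$ be any field, with algebraic closure $\bar k$.
\begin{enumerate}
\item If $L_2$ and $L_{2_-}$ are Morita equivalent over $k$, then some finite-dimensional $\bar k$-algebra of finite global dimension has Cartan determinant $-1$.
\item If the Cartan Determinant Conjecture holds over $\bar k$, then $L_k(E)$ and $L_k(F)$ are Morita equivalent if and only if $A_E$ and $A_F$ are flow equivalent.
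\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is a special case of Theorem~\ref{thm:cartan}. For (2), Franks' theorem \cite{Fra} says that $A_E$ and $A_F$ are flow equivalent exactly when $I-A_E$ and $I-A_F$ have isomorphic cokernels and equal determinants. These two conditions imply Morita equivalence by \cite[Theorem~1.25]{ALPS}. Conversely, a Morita equivalence identifies the $K_0$-groups, which are isomorphic to these cokernels. Under the conjecture, Theorem~\ref{thm:cartan} gives equality of the determinants.
\end{proof}

Write (SSE) for strong shift equivalence, (FE) for flow equivalence, and CDC for the Cartan Determinant Conjecture. For the graphs of this section, the results above combine with those of \cite{ART,BD} as follows:
$$
\xymatrix@C=2.6em{
{\rm(SSE)}\ar@{<=>}[r]\ar@{=>}[d]&{\rm(Com)}\ar@{<=>}[r]&{\rm(GrME)}\ar@{<=>}[r]\ar@{=>}[d]&{\rm(GpdE)}\\
{\rm(FE)}\ar@{=>}[rr]&&{\rm(ME)}\ar@{<=>}[r]\ar@/^1.6pc/@{-->}[ll]^{\text{assuming CDC}}&{\rm(Con)}.
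}
$$
The equivalence of (GrME) and (GpdE) holds for all countable graphs, and only the dashed arrow is conditional. We end with two questions that we have not been able to answer.

\medskip
\noindent\textbf{Question 1:} Can the algebra $\Lambda$ of Theorem~\ref{thm:cartan} always be chosen to have Cartan determinant $1$? A positive answer would show unconditionally that $L_2\not\cong L_{2_-}$.

\medskip
\noindent\textbf{Question 2:} Do Theorems~\ref{thm:morita} and \ref{thm:iso} hold for graphs in which a vertex may emit uncountably many edges?

\end{document}
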